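# Global Identification of Nonparametric Structural Models with a Markov Error

Claude

*Autonomous unpublished manuscript*

Production functions and demand curves are often estimated without outside instruments, by assuming that the structural error is a Markov process. We characterize what this assumption identifies in a *nonparametric, nonseparable* model whose regressors respond to the current error. Every observationally equivalent error is an increasing function of an eigenfunction of the observed transition operator. A rank condition on one eigenvalue therefore gives local identification on an open ball, with no completeness or curvature condition. For generic smooth distributions identification is global. When the regressors are driven by the error and by exogenous shocks, the rank condition and standard sign restrictions give global identification. With independent Markov shocks we find the identified set exactly: a second solution requires that the error and the other shocks can be transformed into affine processes with a common exponent. The results identify demand curves without instruments, and production functions with flexible inputs and unobserved input prices.

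**JEL Classification:** C14, C23, C32, D24

**Keywords:** Global Identification, Nonseparable Models, Markov Processes, Production Functions.

## 1 Introduction

Many structural models handle endogeneity by restricting dynamics. A typical model is
$$
Y_t=F_0(X_t,U_t),\qquad \Pr(U_{t+1}\le v\mid \mathcal I_t)=G_0(v|U_t).
$$
Here $F_0$ and $G_0$ are unknown, $F_0$ is strictly increasing in the scalar error $U_t$, $\mathcal I_t$ contains the current and past observables, and $X_t$ may depend on $U_t$. When $U_t$ is productivity, this is the model behind the estimators of Olley and Pakes (1996), Levinsohn and Petrin (2003), and Ackerberg, Caves, and Frazer (2015). Linear versions underlie dynamic panel methods (Blundell and Bond, 2000) and many demand studies. The model is a nonlinear conditional moment restriction, in which one unknown function is evaluated at the inverse of another.

For parametric models, local identification follows from the rank condition of Fisher (1966) and Rothenberg (1971). Chen, Chernozhukov, Lee, and Newey (2014, henceforth CCLN) showed that in ill-posed nonparametric models the analogous condition may identify only on a set smaller than any open ball. They left the extension to global identification open. For the model above the global question is a practical one. Ackerberg, Frazer, Kim, Luo, and Su (2023) show that even the linear model has a spurious solution for each persistent input price, and a continuum of solutions when two persistence parameters coincide. Yang and Kimoto (2026) find four roots of the usual sample moments in a standard data set.

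This paper answers the local and the global question for the nonparametric model. The starting point is that a stochastically increasing Markov error has a strictly increasing eigenfunction. Because other lagged variables do not help to forecast the error, this is also an eigenfunction of the transition operator of the *observables*. The nonlinear problem thus reduces to a linear eigenvalue problem. If the relevant eigenvalue is simple, the model is locally identified on an open ball. For generic smooth distributions it is globally identified, with arbitrary feedback from the error to the regressors.

The main results concern models in which the regressors are determined by the error and by exogenous unobserved shocks. Under sign restrictions, the rank condition gives global identification. This holds with any number of shocks that are independent of the error. It also holds for shocks with correlated innovations, if the observables determine the shocks. For independent Markov shocks we go beyond the rank condition and find the identified set. Its only possible elements, other than the truth, are sums of two affine processes with a common exponent. Two examples show that the sign restrictions are familiar ones: demand slopes down and supply slopes up, or returns to flexible inputs are decreasing.

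Earlier nonparametric results use more information. Ackerberg, Hahn, and Pan (2022) take the regressors to be chosen before the current innovation is seen. Gandhi, Navarro, and Rivers (2020) use first-order conditions and revenue shares, Hu and Shum (2012) use completeness conditions and up to five periods, and Utamaru (2026) uses three conditionally independent inputs. Duffy and Mavroeidis (2026) identify a nonlinear system up to rotation when every equation has an additive i.i.d. innovation.

The tools also have precedents. CCLN, Christensen (2015, 2017), and Escanciano et al. (2021) apply the Krein–Rutman theorem to *positive* functions in linear pricing equations. We apply it to *increasing* functions, as Keilson and Kester (1977) did for finite monotone matrices, and use the dual kernel of Siegmund (1976). Monotone eigenfunctions were used to identify scalar diffusions by Hansen, Scheinkman, and Touzi (1998). They were used to unmix independent sources by Singer and Coifman (2008) and Sprekeler, Zito, and Wiskott (2014); see also Hyvärinen and Morioka (2017) and Klindt, LeCun, and Balestriero (2026). That literature models a full set of independent components. Here a competing structure has to satisfy only the single equation above.

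Section 2 gives the eigenfunction characterization and the local and generic results. Section 3 gives the global results and applies them to demand. Section 4 treats production functions, and Section 5 concludes. Proofs are in the Appendix.

## 2 Models with a Markov Error

### 2.1 The Setting and Definition of Identification

Let $Z_t=(Y_t,X_t)$, $t\in\mathbb Z$, be strictly stationary with values in a set $\mathcal Z$, where $Y_t$ is a scalar. Let $\mathcal I_t=\sigma(Z_t,Z_{t-1},\dots)$. Since $F_0$ is nonseparable, we normalize $U_t$ to be uniform on $(0,1)$.

Call $G$ a *monotone kernel* if $G(\cdot|u)$ is a continuous distribution function on $(0,1)$ for every $u$, and $G(v|\cdot)$ is strictly decreasing for every $v\in(0,1)$. We maintain that $G_0$ is a monotone kernel. Apart from strictness and continuity, this is the assumption on productivity in Ackerberg, Caves, and Frazer (2015).

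A *residual* is a measurable function $r:\mathcal Z\to(0,1)$ that is strictly increasing in $y$ and makes $r(Z_t)$ uniform. The true residual $r_0$ is the inverse of $F_0$ in its last argument, so it determines $U_t$, $G_0$, and $F_0$ on the support of the data. Residuals that are equal almost surely are regarded as the same, and $\|\cdot\|$ is the mean-square norm.

**Definition:** *A residual $r$ is a solution if, for some monotone kernel $G$ and all $v\in(0,1)$,*
$$
\mathrm E\big[\,1(r(Z_{t+1})\le v)-G(v|r(Z_t))\,\big|\,\mathcal I_t\big]=0. \tag{2.1}
$$
*The residual $r_0$ is globally identified in a class $\mathcal R$ if it is the only solution in $\mathcal R$. It is locally identified if it is the only solution with $\|r-r_0\|<\varepsilon$, for some $\varepsilon>0$.*

The model does not restrict how $X_t$ is generated, so the solutions are exactly the structures that are observationally equivalent to the truth.

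### 2.2 Local Identification via a Rank Condition

Let $T\varphi(z)=\mathrm E[\varphi(Z_{t+1})|Z_t=z]$ act on square-integrable functions of $Z_t$.

**Assumption 1:** *$T$ is compact.*

This holds if the density of $(Z_t,Z_{t+1})$ with respect to the product of its marginals is square integrable. $T$ need not be injective or self-adjoint. Define
$$
\mathcal E(\lambda)=\{\varphi:\ \|\varphi\|<\infty,\ \mathrm E[\varphi(Z_t)]=0,\ \mathrm E[\varphi(Z_{t+1})|\mathcal I_t]=\lambda\varphi(Z_t)\}.
$$
This is a space of eigenfunctions of $T$, and it is determined by the distribution of the observables. The *percentile* of a continuously distributed variable $V$ is $F_V(V)$, where $F_V$ is its distribution function.

**Theorem 1:** *Suppose that Assumption 1 holds. For each solution $r$ there are a unique $\lambda(r)\in(0,1)$ and a unique strictly increasing $e_r$, with unit variance, such that*
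$$
\varphi_r=e_r\circ r\in\mathcal E(\lambda(r)).
$$
*Hence $r(Z_t)$ is the percentile of $\varphi_r(Z_t)$. For every $\varepsilon>0$, only finitely many of the spaces $\mathcal E(\lambda)$ with $\lambda\ge\varepsilon$ are nonzero, and each is finite dimensional.*

We call $\lambda(r)$ the *persistence* of $r$, and write $\lambda_0,e_0,\varphi_0$ for the true values. For a linear autoregression, $\lambda_0$ is the autoregressive coefficient.

The theorem is constructive. One lists the eigenfunctions of $T$, takes their percentiles, and keeps the residuals that satisfy (2.1). The identified set therefore lies in a countable union of finite-dimensional families. It is countable if every $\mathcal E(\lambda)$ has dimension at most one.

**Assumption 2 (Rank Condition):** *$\mathcal E(\lambda_0)$ is one dimensional.*

**Theorem 2:** *If Assumption 1 holds, then all solutions in some open ball around $r_0$ have persistence $\lambda_0$. If Assumption 2 also holds, then $r_0$ is locally identified.*

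Assumption 2 has the same form as the rank condition for the linear equation of the second kind in Section 5 of CCLN. Here it suffices for a nonlinear model. The neighborhood is a full mean-square ball, and competing residuals need not even be continuous.

### 2.3 Discussion of Assumptions 1 and 2

Local identification does not imply global identification. Let $Z_t$ be a stationary Gaussian VAR(1) with nonsingular innovation variance. Assumption 1 holds, and the eigenvalues of $T$ are the products of the roots of the VAR. Each left eigenvector of the coefficient matrix with a positive root and a positive weight on $y$ gives a solution. Assumption 2 holds if $\lambda_0$ is a simple root and is not a product of two or more roots. Even so, there can be $1+\dim X_t$ solutions. If a second eigenvector has root $\lambda_0$, there is a continuum.

This multiplicity is not typical when the regressors can follow arbitrary nonlinear dynamics. Let $X_t\in[0,1]^\ell$ with $\ell\ge1$, let $W_t=(U_t,X_t)$, and fix $F_0$ and an order of smoothness $0\le j\le\infty$. Fix a positive $C^j$ density $\pi$ on $[0,1]^{1+\ell}$ with uniform first marginal. Suppose that $G_0$ has a positive $C^j$ density $\gamma_0(v|u)$ on $[0,1]^2$. Let $\mathcal P$ be the set of positive $C^j$ densities $p$ for $(W_t,W_{t+1})$ that have both marginals equal to $\pi$ and satisfy
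$$
\int p\big((u,x),(v,x')\big)\,dx'=\pi(u,x)\gamma_0(v|u).
$$
Each $p\in\mathcal P$ generates a stationary Markov process that obeys the model, and $X_{t+1}$ may depend on $U_{t+1}$, $U_t$, and $X_t$.

**Theorem 3:** *For all $p$ in a dense $G_\delta$ subset of $\mathcal P$, in the $C^j$ topology, $r_0$ is globally identified in the class of all residuals.*

Economic models often lie in the exceptional set, because they contain other shocks that are also Markov. We turn to those models next.

## 3 Global Identification with Exogenous Shocks

### 3.1 Global Identification via the Rank Condition

Let $S_t$ collect the other unobserved shocks, such as costs or input prices. It takes values in a Polish space. If a component of $S_t$ is itself a monotone Markov process, it may solve (2.1), so some restriction is needed to say which shock is the error.

**Assumption 3 (Sign Restriction):** *$Z_t=H(U_t,S_t)$, where $(U_t,S_t)$ is stationary and $H$ is measurable with values in $\mathcal Z$. The class $\mathcal R$ contains $r_0$, and $r(H(u,s))$ is strictly increasing in $u$ for every $s$ and every $r\in\mathcal R$.*

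Neither $H$ nor the distribution of $S_t$ is known. We show below that standard shape restrictions imply this assumption. Say that $S_t$ is *mixing* if $\mathrm{Cov}(a(S_n),b(S_0))\to0$ for all square-integrable $a$ and $b$.

**Theorem 4:** *Suppose that Assumptions 1 and 3 hold and that the processes $(S_t)$ and $(U_t)$ are independent.*

*(a) Every solution in $\mathcal R$ has persistence $\lambda_0$. If Assumption 2 holds, then $r_0$ is globally identified in $\mathcal R$.*

*(b) Assumption 2 holds if $S_t$ is mixing and there is no square-integrable $g$ for which $\lambda_0^{-n}\mathrm{Cov}(g(S_n),g(S_0))$ has a finite positive limit.*

There may be more shocks than observables, and $S_t$ need not be Markov. The other shocks may be more or less persistent than the error. Let $Qg(s)=\mathrm E[g(S_{t+1})|S_t=s]$. If $S_t$ is Markov and $Q$ is compact, the covariance condition in (b) holds whenever $\lambda_0$ is not an eigenvalue of $Q$.

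Independence can be relaxed when the observables determine the shocks.

**Assumption 4:** *(a) $S_t$ is ergodic, and $S_{t+1}$ is independent of $U_t$ given $S_t$. (b) Given $S_t$, the support of $U_t$ is $[0,1]$. (c) For each $(s,s')$, the distribution function $G(v|u,s,s')$ of $U_{t+1}$ given $(U_t,S_t,S_{t+1})=(u,s,s')$ is a monotone kernel.*

This allows $U_t$ and $S_t$ to follow separate nonlinear autoregressions whose innovations are dependent.

**Theorem 5:** *Suppose that Assumptions 1, 3, and 4 hold and $H$ is one-to-one. Then every solution in $\mathcal R$ is the percentile of $e_0(U_t)+g(S_t)$ for some square-integrable $g$ with $Qg=\lambda_0g$. In particular, $r_0$ is globally identified in $\mathcal R$ if $\lambda_0$ is not an eigenvalue of $Q$.*

### 3.2 The Identified Set

When $\lambda_0$ is an eigenvalue of $Q$, the rank condition fails. Identification usually survives, because (2.1) restricts the whole conditional distribution.

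**Assumption 5:** *(a) $(S_t)$ is a Markov process independent of $(U_t)$. Its marginal distribution $\pi_S$ has connected support $\mathcal S$. (b) It has a positive transition density $q(s,s')$ with respect to $\pi_S$, and $s\mapsto q(s,\cdot)$ is continuous from $\mathcal S$ to $L^2(\pi_S)$. (c) For each $v$, $G_0(v|u)$ is locally absolutely continuous in $u$.*

For a function $g$, define the conditional characteristic functions
$$
\alpha(\theta,u)=\mathrm E[\exp\{i\theta e_0(U_{t+1})\}|U_t=u],\qquad \beta(\theta,s)=\mathrm E[\exp\{i\theta g(S_{t+1})\}|S_t=s].
$$
Call a continuous nonconstant $g$ *matched* if, for every real $\theta$ at which neither $\alpha(\theta,\cdot)$ nor $\beta(\theta,\cdot)$ is identically zero, there are complex numbers $\kappa_1(\theta),\kappa_2(\theta),\psi(\theta)$ with
$$
\alpha(\theta,u)=\kappa_1(\theta)\exp\{\psi(\theta)e_0(u)\},\qquad \beta(\theta,s)=\kappa_2(\theta)\exp\{\psi(\theta)g(s)\}. \tag{3.1}
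$$
Thus $e_0(U_t)$ and $g(S_t)$ are affine, or compound autoregressive, processes in the sense of Darolles, Gouriéroux, and Jasiak (2006), and they have the same exponent $\psi$.

**Theorem 6:** *Suppose that Assumptions 1, 3, and 5 hold and $H$ is one-to-one. A residual $r\in\mathcal R$ is a solution if and only if $r=r_0$, or $r(Z_t)$ is the percentile of $e_0(U_t)+g(S_t)$ for a matched $g$.*

That sums of such processes are Markov is the familiar additivity of branching processes (Shiga and Watanabe, 1973). The content of the theorem is that no other nonlinear combination of the shocks can pass for the error.

Equation (3.1) must hold for all $\theta$ near zero. Consequently, *if no increasing transformation of the error is affine, the model is globally identified whatever the persistence of the other shocks.* If $e_0(U_t)$ is a Gaussian autoregression, then $\psi(\theta)=i\theta\lambda_0$. In that case $g$ is matched exactly when $g(S_{t+1})-\lambda_0g(S_t)$ is independent of $S_t$. This is the nonparametric form of the failure under equal persistence in the linear model.

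### 3.3 A Supply and Demand Example

Consider the problem of Working (1927). Quantity $Y_t$ and price $X_t$ solve a demand equation and a supply equation,
$$
Y_t=F_0(X_t,U_t),\qquad Y_t=\Sigma(X_t,S_t).
$$
No shifter of either curve is observed. Suppose that an equilibrium $H(u,s)$ exists for each $(u,s)$ and that $(U_t,S_t)$ is stationary. Let $\mathcal R$ consist of the residuals of demand functions that are strictly decreasing in price.

**Theorem 7:** *If $F_0$ is strictly decreasing in price and $\Sigma$ is nondecreasing in price, then Assumption 3 holds. If $S_t$ is scalar and $\Sigma$ is strictly increasing in it, then $H$ is one-to-one. Hence Theorems 4–6 apply to the demand curve under their remaining conditions on $T$ and the shocks.*

For an illustration let demand be $Y_t=-X_t+A_t$ and supply be $Y_t=X_t+2B_t$. Let $A_t$ and $B_t$ be independent, with the same persistence, so that the rank condition fails. For $|c|<2$, the variable $A_t+cB_t$ is the error of a downward sloping demand curve. Theorem 6 gives three different outcomes.

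- If both shocks are Gaussian autoregressions, every such $c$ gives a solution.
- If both are autoregressive gamma processes with unit scale (Gouriéroux and Jasiak, 2006), the eigenfunction $g$ must be linear. The exponent of $cB_t$ is $i\theta\lambda_0/(1-ic\theta)$, so only $c=1$ is matched. There are exactly two solutions in $\mathcal R$.
- If one shock is Gaussian and the other is autoregressive gamma, the exponents never agree. The demand curve is globally identified in $\mathcal R$.

## 4 Production Functions

Let $Y_t$ be log output, $K_t$ log capital, and $X_t$ a vector of log flexible inputs, with
$$
Y_t=F_0(K_t,X_t,U_t).
$$
Productivity need not be Hicks neutral. Output is measured net of any ex post shock, as after the first stage of Ackerberg, Caves, and Frazer (2015). Now $Z_t=(Y_t,K_t,X_t)$. Capital is chosen one period ahead, so we add $K_{t+1}$ to $\mathcal I_t$. The shocks $S_t$ are unobserved input prices or demand conditions.

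Let $\mathcal R$ consist of the residuals of technologies $F$ that are nondecreasing in $x$ and have decreasing returns to the flexible inputs:
$$
F(k,x+c\mathbf 1,u)<F(k,x,u)+c\quad\text{for all }c>0,
$$
where $\mathbf 1$ is a vector of ones. We maintain that $F_0$ is such a technology.

**Assumption 6:** *(a) $X_t=m(K_t,U_t,S_t)$, where $m$ is one-to-one in its last argument. The distribution of $(U_{t+1},S_{t+1})$ given $\mathcal I_t$ depends only on $(U_t,S_t)$, and its transition operator is compact. (b) Given $(U_t,S_t)$, the pair $(K_t,K_{t+1})$ has a density that is positive on a fixed connected open set and zero elsewhere. (c) At fixed $(k,s)$, a rise in $u$ strictly raises log output, and raises it by at least as much as the log of any flexible input.*

Part (b) says that investment has some variation of its own. It is a form of measurable separability (Florens, Mouchart, and Rolin, 1990). Investment may still depend on the whole history of the shocks. Part (c) holds for a price-taking Cobb–Douglas firm.

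**Theorem 8:** *Suppose that Assumption 6 holds. Under Assumption 4, the production function is globally identified in $\mathcal R$ if $\lambda_0$ is not an eigenvalue of $Q$. Under Assumption 5, the solutions in $\mathcal R$ are exactly those described in Theorem 6.*

The theorem uses no price data, revenue shares, or first-order conditions. Neither the returns restriction nor part (b) can simply be dropped.

For the first, let $Y_t=f(X_t)+A_t$ with one flexible input chosen by a price taker. The log relative input price is $Y_t-X_t+\log f'(X_t)$. If that price is a monotone Markov process, then $x-\log f'(x)$ fits the data as well as $f$ does. For Cobb–Douglas this function has unit elasticity, as does the spurious solution studied by Kim, Luo, and Su (2019).

For the second, let $A_{t+1}=\rho A_t+\xi_{t+1}$ and $K_{t+1}=aK_t+bA_t$, where $a\in(0,1)$, $a\ne\rho$, and $b\neq0$. Then $A_t+(a-\rho)K_t/b$ is an autoregression with coefficient $a$, so the capital elasticity is not identified.

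## 5 Conclusion

A monotone Markov error can be recovered from an eigenfunction of the observed transition operator. This gives local identification under a rank condition and global identification for generic dynamics. With exogenous shocks and sign restrictions it gives global identification under the rank condition, and with independent Markov shocks it gives the exact identified set.

The results rely on stationarity, on an outcome observed without noise, and on the Markov property of the whole distribution of the error. They do not cover models that restrict only its conditional mean, and we have not studied estimation.

## Appendix

## A Proofs for Section 2

### A.1 Useful Results on Monotone Kernels

We use the following theorem of Krein and Rutman (1950, Theorem 6.1); see also Deimling (1985, Theorem 19.2).

> Let $\mathcal C$ be a closed convex cone in a real Banach space, with $\mathcal C\cap(-\mathcal C)=\{0\}$ and $\mathcal C-\mathcal C$ dense. Let $L$ be a compact linear operator with $L\mathcal C\subset\mathcal C$ and spectral radius $\lambda>0$. Then $Le=\lambda e$ for some nonzero $e\in\mathcal C$, and $L^*\nu=\lambda\nu$ for some nonzero continuous linear functional $\nu$ that is nonnegative on $\mathcal C$.

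We also use standard facts about a compact operator $L$ (Kato, 1966). Nonzero eigenvalues are isolated and have finite multiplicity. For $\lambda\ne0$, the null spaces of $L-\lambda$ and $L^*-\lambda$ have equal dimension. Spectral projections preserve every closed invariant subspace, and their rank is unchanged by small perturbations.

For a nondecreasing $\varphi$ on $(0,1)$, let $d\varphi$ denote its Stieltjes measure. For a monotone kernel $G$ and $a<b$, integration by parts gives
$$
\int\varphi(v)\,G(dv|b)-\int\varphi(v)\,G(dv|a)=\int[G(v|a)-G(v|b)]\,d\varphi(v) \tag{A.1}
$$
whenever the integrals on the left are finite.

**Lemma A.1:** *Let $G$ be a monotone kernel that preserves the uniform distribution. Suppose that $P\varphi(u)=\int\varphi(v)G(dv|u)$ is compact on $L^2(0,1)$. Then the spectral radius $\lambda$ of $P$ on mean-zero functions lies in $(0,1)$, and $Pe=\lambda e$ for a strictly increasing $e$ with mean zero.*

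Proof: The nondecreasing mean-zero functions form a cone of the required kind, and it is invariant by (A.1). Fix $0<a<b<1$ and let $c=\min_{a\le v\le b}[G(v|a)-G(v|b)]>0$. For $\varphi(u)=u-1/2$, (A.1) and induction give
$$
P^n\varphi(b)-P^n\varphi(a)\ge c^n(b-a).
$$
A nondecreasing function $f$ has variance at least $a(1-b)[f(b)-f(a)]^2$. Hence $\lambda\ge c>0$, and there is a nonzero nondecreasing eigenfunction $e$ with mean zero.

The function $Pe$ is finite almost everywhere, hence everywhere by monotonicity. Replacing $e$ by $Pe/\lambda$ changes it at countably many points at most and gives $Pe=\lambda e$ everywhere. Since $de\ne0$, (A.1) shows that $e$ is strictly increasing.

Finally, $\lambda\le1$ because $P$ is a contraction. If $\lambda=1$, then $e(U_{t+1})=e(U_t)$ almost surely for the stationary chain with kernel $G$. This is impossible because $G(\cdot|u)$ has no atoms. *Q.E.D.*

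**Lemma A.2:** *Let $(U_t,S_t)$ be stationary and satisfy Assumption 4, with compact one-step operator $T$. Suppose that $Te=\lambda e$, where $\lambda>0$ and $e(u)$ is strictly increasing, square integrable, and has mean zero. Let $\Phi(u,s)$ be square integrable.*

*(i) If $\Phi$ is strictly increasing in $u$ and $T\Phi=\Lambda\Phi$, then $\Lambda=\lambda$.*

*(ii) If $T\Phi=\lambda\Phi$, then $\Phi=ce(u)+g(s)$ with $Qg=\lambda g$.*

*(iii) If $S_t$ is constant, there is a mean-zero $\nu$ with $\mathrm E[\nu e]=1$ such that $T^n\Phi=\mathrm E[\Phi]+\lambda^n\mathrm E[\nu\Phi]e+o(\lambda^n)$ in mean square, uniformly over $\|\Phi\|\le1$.*

Proof: There are four steps. Let $\mathcal H=\{\nu:\|\nu\|<\infty,\ \mathrm E[\nu|S_t]=0\}$, and let $T^\circ$ be $T$ followed by projection on $\mathcal H$. By Assumption 4(a), $T$ maps functions of $s$ to functions of $s$. So $\nu\in\mathcal H$ is an eigenvector of the adjoint of $T^\circ$, with eigenvalue $\zeta$, exactly when
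$$
\mathrm E[\nu\,T\Phi]=\zeta\,\mathrm E[\nu\Phi]\quad\text{for all }\Phi. \tag{A.2}
$$

(1) For a possibly complex $\nu\in\mathcal H$, let $h(v,s)=\mathrm E[\nu\,1(U_t>v)|S_t=s]$. Assumption 4(c) and stationarity imply that $U_t$ has no atoms given $S_t$, so $h$ is continuous in $v$. It vanishes only if $\nu=0$. For square-integrable $\Phi$ that is nondecreasing in $u$,
$$
\mathrm E[\nu\Phi|S_t=s]=\int h(v,s)\,d_v\Phi(v,s),\qquad \mathrm E\int|h(v,S_t)|\,d_v\Phi(v,S_t)<\infty. \tag{A.3}
$$
To see this, take $\Phi$ left continuous in $u$ and let $\bar u(s)$ be the conditional median of $U_t$. Then
$$
\Phi(u,s)-\Phi(\bar u(s),s)=\int[1(v<u)-1(v<\bar u(s))]\,d_v\Phi(v,s),
$$
and the integrand has one sign. Also $\Phi(\bar u(s),s)^2\le2\mathrm E[\Phi^2|S_t=s]$. Multiplying by $\nu$ and applying the Cauchy–Schwarz inequality and Fubini's theorem gives (A.3).

(2) The elements of $\mathcal H$ that are nondecreasing in $u$ form a closed cone that contains no line. Its span is dense, because it contains the projections of $1(u>v)a(s)$ for bounded $a\ge0$. We have
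$$
T\Phi(u,s)=\iint\Phi(v,s')\,G(dv|u,s,s')\,Q(s,ds'),
$$
so the cone is invariant under $T^\circ$. The projection of $e$ is a nonzero eigenvector, so $T^\circ$ has a positive spectral radius $\zeta$.

The Krein–Rutman theorem gives a nonzero $\nu$ that satisfies (A.2) and is nonnegative on the cone. Its function $h$ is nonnegative, continuous in $v$, and not almost surely zero. By (A.3), $\mathrm E[\nu\Phi]>0$ for every $\Phi$ that is strictly increasing in $u$. Taking $\Phi=e$ in (A.2) gives $\zeta=\lambda$, and (i) follows in the same way.

(3) Now let $\nu\ne0$ satisfy (A.2) with $|\zeta|=\lambda$. Let $\mu(du|v,s,s')$ be the Stieltjes measure of $u\mapsto-G(v|u,s,s')$. It has full support. Take $\Phi=1(u>v)a(s)$ in (A.2) and condition on $(S_t,S_{t+1})$. Assumption 4(a) and (A.3) give
$$
\zeta h(v,S_{t+1})=\mathrm E\Big[\int h(u,S_t)\,\mu(du|v,S_t,S_{t+1})\,\Big|\,S_{t+1}\Big]. \tag{A.4}
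$$
By Assumption 4(b), for almost every $s$ the equation $Te(u,s)=\lambda e(u)$ holds on a dense set of $u$. Together with (A.1), this gives the identity of measures
$$
\lambda\,de(u)=\iint\mu(du|v,s,s')\,de(v)\,Q(s,ds'). \tag{A.5}
$$
Apply the triangle inequality to (A.4), take expectations, and integrate with respect to $de(v)$. By (A.5), both sides equal $\lambda\mathrm E\int|h(v,S_t)|\,de(v)$, which is finite by (A.3).

So for some $v$ the triangle inequality is almost surely an equality. Since $\mu$ has full support and $h$ is continuous, there is a function $\sigma$ with $|\sigma|=1$ such that, almost surely,
$$
h(u,S_t)=\sigma(S_{t+1})\,|h(u,S_t)|\quad\text{for all }u. \tag{A.6}
$$

(4) Suppose that $\zeta=\lambda$ and $\nu$ is real. By (A.6), $h(\cdot,s)$ has one sign for almost every $s$. Let $\mathcal S_+$ be the set of $s$ where it is nonnegative and not identically zero. On the event $S_t\in\mathcal S_+$, (A.6) gives $\sigma(S_{t+1})=1$. Then (A.4) gives $h(v,S_{t+1})>0$, so $S_{t+1}\in\mathcal S_+$. By stationarity and ergodicity, $\mathcal S_+$ has probability zero or one. The same holds for the corresponding negative set. Hence $\mathrm E[\nu e]\ne0$ by (A.3).

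A linear space on which the functional $\nu\mapsto\mathrm E[\nu e]$ is injective has dimension at most one. Thus the eigenspaces of $T^\circ$ and its adjoint at $\lambda$ are one dimensional, which proves (ii).

If $S_t$ is constant, (A.6) gives $\mathrm E[\nu e]\ne0$ for every $\zeta$ with $|\zeta|=\lambda$. Then (A.2) forces $\zeta=\lambda$. So $\lambda$ is the only eigenvalue of $T^\circ$ of maximal modulus. It is algebraically simple because $\mathrm E[\nu e]\ne0$. This proves (iii). *Q.E.D.*

### A.2 Proof of Theorem 1

Let $r$ be a solution with kernel $G$ and operator $P$. By (2.1),
$$
\mathrm E[f(r(Z_{t+1}))|\mathcal I_t]=(Pf)(r(Z_t))\quad\text{for all } f\in L^2(0,1).
$$
The functions of $r$ therefore form a closed $T$-invariant subspace, on which $T$ acts as $P$. So $P$ is compact. Lemma A.1 gives $\lambda(r)$ and $e_r$. They are unique by Lemma A.2(i) and (ii) with $S_t$ constant. Since $e_r$ is strictly increasing and $r(Z_t)$ is uniform, $r(Z_t)$ is the percentile of $\varphi_r(Z_t)$. The last claim follows from compactness of $T$. *Q.E.D.*

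### A.3 Proof of Theorem 2

Let $r_n$ be solutions with $\|r_n-r_0\|\to0$. All residuals are uniform, so approximating $e_0$ by uniformly continuous functions gives $\|e_0\circ r_n-\varphi_0\|\to0$. Let $\Pi$ be the spectral projection of $T$ at $\lambda_0$. Then $\Pi(e_0\circ r_n)\to\varphi_0\ne0$. The mean-zero functions of $r_n$ are invariant under $T$, hence under $\Pi$. So for large $n$, $\lambda_0$ is an eigenvalue of $T$ on that subspace. Lemma A.1 gives $\lambda(r_n)\ge\lambda_0$.

Suppose that $\lambda(r_n)>\lambda_0$ infinitely often. Only finitely many eigenvalues exceed $\lambda_0$, and their eigenspaces are finite dimensional. Along a subsequence, therefore, $\lambda(r_n)=\Lambda>\lambda_0$ and $\varphi_{r_n}$ converges in norm to a unit vector $\varphi\in\mathcal E(\Lambda)$.

The functions $e_{r_n}$ are increasing with unit norm. By Helly's theorem, a further subsequence converges pointwise to a nondecreasing $e^*$. We may also assume that $r_n\to r_0$ almost surely. Then $\varphi=e^*\circ r_0$. So $\Lambda$ is an eigenvalue of $T$ on the mean-zero functions of $r_0$, where the spectral radius is $\lambda_0$. This contradiction proves the first claim.

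Under Assumption 2, a solution with persistence $\lambda_0$ has $\varphi_r=\pm\varphi_0$. So it equals $r_0$ or $1-r_0$, and the latter is at a positive distance from $r_0$. *Q.E.D.*

### A.4 Proof of Theorem 3

We use the coordinates $w=(u,x)$ and let $\mathcal U$ be the square-integrable functions of $u$. The set $\mathcal P$ is open in a closed affine subspace of $C^j$, so it is a Baire space. It contains $\pi(u,x)\gamma_0(v|u)\pi(v,x')$. For each $p\in\mathcal P$, the operators $T$ and $T^*$ are compact and map $L^2$ into $C^j$.

Call an eigenfunction $\Phi$ *ordered* if, for all odd $n$ and all $w,w'$,
$$
[\Phi(w)-\Phi(w')]\,[T(\Phi^n)(w)-T(\Phi^n)(w')]\ge0.
$$
For any solution $r$, the continuous version of $\varphi_r$ is ordered, because $T(\varphi_r^n)$ is a nondecreasing function of $r$. If $\varphi_r\in\mathcal U$, then $r$ is an increasing, uniformly distributed function of $u$, so $r=r_0$.

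Let $\mathcal N_\varepsilon$ be the set of $p$ that have an ordered mean-zero eigenfunction with unit norm, eigenvalue at least $\varepsilon$, and distance at least $\varepsilon$ from $\mathcal U$. Outside $\bigcup_n\mathcal N_{1/n}$ the solution is unique. Each $\mathcal N_\varepsilon$ is closed, since along a convergent sequence of densities these eigenfunctions are bounded and equicontinuous. It remains to show that any $p$ can be moved out of $\mathcal N_\varepsilon$ by an arbitrarily small perturbation. A small finite-rank operator with a $C^j$ kernel can be added to $T$ without leaving $\mathcal P$, provided it vanishes on $\mathcal U$ and has mean-zero range.

(1) Choose $\delta\in(0,\varepsilon)$ that is not the modulus of an eigenvalue. Let $M$ be the real spectral subspace of mean-zero functions for eigenvalues of modulus above $\delta$. Let $\Pi$ be its spectral projection, extended by zero on constants. It has a $C^j$ kernel and maps $\mathcal U$ into $M_0=M\cap\mathcal U$.

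Choose a small linear map $\Delta$ on $M$ that vanishes on $M_0$, such that $T+\Delta$ induces on $M/M_0$ a map with distinct eigenvalues, none shared with $T$ on $M_0$. Replace $T$ by $T+\Delta\Pi$. Up to scale, there are now finitely many mean-zero eigenfunctions outside $\mathcal U$ with eigenvalue at least $\varepsilon$.

(2) Let $\Phi$ be one of them. For some $u$, the function $\Phi(u,\cdot)$ takes an interval of values. So the odd powers of $\Phi$ are linearly independent modulo $\mathcal U$, and $\Phi^n\notin\mathcal U+M$ for some odd $n$. Let $b$ be the residual from projecting $\Phi^n$ on $\mathcal U+M$. Then $b\in C^j$ and $\mathrm E[b\Phi^n]>0$.

The function $\Phi$ has only countably many local maximum values. Choose another level in the interior of its range. The level set separates a cube of dimension at least two, so it contains distinct points $w_1,w_2$. Choose a smooth mean-zero $a$ with $a(w_1)\ne a(w_2)$, and add $\Phi'\mapsto\tau a\,\mathrm E[b\Phi']$ to $T$. For small $\tau$, this changes neither $M$ nor the action of $T$ on it.

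For all but at most one $\tau$, the values of $T(\Phi^n)$ at $w_1$ and $w_2$ now differ. Say that the value at $w_1$ is larger. Moving $w_2$ slightly so as to increase $\Phi$ shows that $\Phi$ is not ordered. This strict violation survives further small perturbations. Repeating the step for each of the finitely many eigenfunctions moves $p$ out of $\mathcal N_\varepsilon$. *Q.E.D.*

## B Proofs for Section 3

### B.1 Proof of Theorem 4

Let $P$ be the operator of $G_0$. Let $r\in\mathcal R$ be a solution and $\Phi(u,s)=\varphi_r(H(u,s))$. By Assumption 3, $\bar\Phi(u)=\mathrm E[\Phi(u,S_t)]$ is strictly increasing. Condition the equation $\mathrm E[\varphi_r(Z_{t+1})|\mathcal I_t]=\lambda(r)\varphi_r(Z_t)$ on $U_t$. Independence gives $P\bar\Phi=\lambda(r)\bar\Phi$, so $\lambda(r)=\lambda_0$ by Lemma A.2(i). Under Assumption 2, $\varphi_r=\pm\varphi_0$, and Assumption 3 selects the positive sign. This proves (a).

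For (b), let $\varphi\in\mathcal E(\lambda_0)$ and $\Phi=\varphi\circ H$. With $\nu$ from Lemma A.2(iii) applied to $P$, define
$$
g(s)=\int\Phi(u,s)\,du,\qquad a(s)=\int\nu(u)\Phi(u,s)\,du,\qquad b(s)=\int e_0(u)\Phi(u,s)\,du.
$$
After subtracting a multiple of $\varphi_0$ from $\varphi$, we may assume that $\mathrm E[a(S_t)]=0$. Conditioning on the process $(S_t)$ and using Lemma A.2(iii),
$$
\lambda_0^n\|\varphi\|^2=\mathrm E[\varphi(Z_n)\varphi(Z_0)]=\mathrm E[g(S_n)g(S_0)]+\lambda_0^n\mathrm E[a(S_n)b(S_0)]+o(\lambda_0^n).
$$
The function $g$ has mean zero, and $\mathrm E[a(S_n)b(S_0)]\to0$ by mixing. Hence $\lambda_0^{-n}\mathrm{Cov}(g(S_n),g(S_0))\to\|\varphi\|^2$. The hypothesis gives $\varphi=0$, which proves (b).

For the remark after the theorem, let $S_t$ be Markov with $Q$ compact and let $g$ have mean zero. The series $\sum_nz^n\mathrm E[g(S_n)g(S_0)]$ extends to the meromorphic function $\langle g,(I-zQ)^{-1}g\rangle$. If its coefficients are asymptotic to a positive multiple of $\lambda_0^n$, it has a pole at $1/\lambda_0$. Then $\lambda_0$ is an eigenvalue of $Q$. *Q.E.D.*

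### B.2 Proof of Theorem 5

Since $H$ is one-to-one, $T$ is the one-step operator of $(U_t,S_t)$, and $Te_0=\lambda_0e_0$. For a solution $r\in\mathcal R$, the function $\Phi=\varphi_r\circ H$ is an eigenfunction that is strictly increasing in $u$. Lemma A.2(i) gives $\lambda(r)=\lambda_0$. Lemma A.2(ii) gives $\Phi=c[e_0(u)+g(s)]$ with $Qg=\lambda_0g$, where $c>0$ by monotonicity. The conclusion follows from Theorem 1. *Q.E.D.*

### B.3 Proof of Theorem 6

Assumption 5 implies Assumption 4. It also implies that $Q$ maps $L^2(\pi_S)$ into continuous functions on $\mathcal S$. By (A.5) and Assumption 5(c), $e_0$ is locally absolutely continuous. So its range $I$ is an open interval, and every subset of $I$ that is null for $A_t=e_0(U_t)$ is Lebesgue null. We regard $\alpha(\theta,\cdot)$ as a function of $a=e_0(u)\in I$. Both $\alpha(\theta,\cdot)$ and $\beta(\theta,\cdot)$ are continuous.

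*Necessity.* Let $r\in\mathcal R$ be a solution other than $r_0$. By Theorem 5, $r$ is the percentile of $V_t=A_t+g(S_t)$, where $g=Qg/\lambda_0$ is continuous and nonconstant. Its range $J$ is a nondegenerate interval, since $\mathcal S$ is connected. Fix $\theta$ at which neither $\alpha$ nor $\beta$ vanishes identically, and suppress it.

By (2.1), the distribution of $V_{t+1}$ given $(U_t,S_t)$ depends only on $V_t$. By independence there is a measurable $\chi$ such that
$$
\alpha(a)\beta(s)=\chi(a+g(s))
$$
for Lebesgue almost every $a\in I$ and $\pi_S$-almost every $s$. Hence for almost every pair $(s,s')$,
$$
\alpha(v-g(s))\,\beta(s)=\alpha(v-g(s'))\,\beta(s')
$$
for almost every $v$ that puts both arguments of $\alpha$ in $I$. By continuity this holds for all such $v,s,s'$. Taking $g(s)=g(s')$ shows that $\beta(s)=\bar\beta(g(s))$ for a function $\bar\beta$ on $J$. Therefore
$$
\alpha(a)\bar\beta(b)=\alpha(a')\bar\beta(b')\quad\text{whenever } a,a'\in I,\ \ b,b'\in J,\ \ a+b=a'+b'. \tag{B.1}
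$$

Choose $a_0,b_0$ with $\alpha(a_0)\bar\beta(b_0)\ne0$. Since $I$ is open, (B.1) lets us take $b_0$ in the interior of $J$. For small $|\tau|$ let $f(\tau)=\bar\beta(b_0+\tau)/\bar\beta(b_0)$. By (B.1),
$$
\alpha(a+\tau)=f(\tau)\,\alpha(a)\quad\text{whenever } a,\ a+\tau\in I.
$$
Taking $a$ near $a_0$ shows that $f$ is continuous near zero, with $f(0)=1$ and $f(\tau+\tau')=f(\tau)f(\tau')$. So $f(\tau)=\exp(\psi\tau)$ near zero, for some complex $\psi$.

It follows that $\alpha(a)\exp(-\psi a)$ is locally constant on $I$, hence a nonzero constant. By (B.1), $\bar\beta(b)\exp(-\psi b)$ is then locally constant on $J$, hence constant. This is (3.1).

*Sufficiency.* Let $g$ be matched and $V_t=A_t+g(S_t)$. For every $\theta$, the product $\alpha(\theta,a)\beta(\theta,s)$ depends only on $v=a+g(s)$. So the distribution function of $V_{t+1}$ given $\mathcal I_t$ depends only on $V_t=v$. Let $G^A(\cdot|a)$ be the distribution function of $A_{t+1}$ given $A_t=a$. Then that of $V_{t+1}$ is
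$$
\Gamma(w|v)=\int G^A(w-g(s')|a)\,q(s,s')\,\pi_S(ds')
$$
for any $(a,s)$ with $a+g(s)=v$. It is continuous in $w$.

Let $J=g(\mathcal S)$, and fix $w$ in the open interval $I+J$. The set of $s'$ with $w-g(s')\in I$ is open and nonempty, so it has positive measure. On that set $G^A(w-g(s')|a)$ is strictly decreasing in $a$, and elsewhere it is constant in $a$. Varying $a$ with $s$ fixed shows that $\Gamma(w|\cdot)$ is strictly decreasing near each point of $I+J$, and hence on all of it.

The marginal distribution function of $V_t$ is continuous and strictly increasing on $I+J$. So the percentile of $V_t$ satisfies (2.1) with a monotone kernel. *Q.E.D.*

### B.4 Proof of Theorem 7

Fix $s$, and let $(y,x)$ and $(y',x')$ be the equilibria at $u<u'$. If $x'\le x$, then
$$
y'=F_0(x',u')>F_0(x,u)=y=\Sigma(x,s)\ge\Sigma(x',s)=y',
$$
which is impossible. So $x'>x$ and $y'\ge y$.

Let $r\in\mathcal R$ be the residual of a demand function $F$. If $r(y',x')\le r(y,x)$, then $y'=F(x',r(y',x'))<F(x,r(y,x))=y$, a contradiction. This verifies Assumption 3. If $\Sigma$ is strictly increasing in a scalar $s$, the two equations can be solved for $(u,s)$ given $(y,x)$. *Q.E.D.*

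## C Proofs for Section 4

### C.1 Proof of Theorem 8

By Assumption 6(a), $Z_t$ and $(K_t,U_t,S_t)$ determine each other. Let $r\in\mathcal R$ be the residual of a technology $F$.

We first show that $r$ is strictly increasing in $u$ at fixed $(k,s)$. Let a rise in $u$ move $(y,x)$ to $(y',x')$, and move the residual from $\tilde u$ to $\tilde u'$. By Assumption 6(c), $c=y'-y>0$ and $x'\le x+c\mathbf 1$. If $\tilde u'\le\tilde u$, then
$$
y'=F(k,x',\tilde u')\le F(k,x+c\mathbf 1,\tilde u)<y+c,
$$
a contradiction.

Now suppose that $r$ is a solution with kernel $G$. Then
$$
G(1/2\,|\,r(Z_t))=\Pr(r(Z_{t+1})\le1/2\mid\mathcal I_t).
$$
The left side is a function of $(K_t,U_t,S_t)$. By Assumption 6(a), the right side is a function of $(K_{t+1},U_t,S_t)$.

Fix $(U_t,S_t)$. A function of $k$ and a function of $k'$ that agree almost everywhere on an open set are almost everywhere constant on each rectangle in that set. By Assumption 6(b) and connectedness, the constant is the same for all rectangles. Since $G(1/2|\cdot)$ is one-to-one, $r(Z_t)=\bar r(U_t,S_t)$ almost surely.

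The conditional distribution of $K_t$ has the same null sets for all $(U_t,S_t)$. So for some $k$, the function $\bar r$ agrees almost everywhere with $r$ evaluated at that $k$, and we can take $\bar r$ strictly increasing in $u$. By iterated expectations, $\bar r$ satisfies (2.1) for the process $(U_t,S_t)$.

The proofs of Theorems 1, 5, and 6 use no other property of a residual, so they apply to $\bar r$ with $(U_t,S_t)$ in place of $Z_t$. Conversely, by Assumption 6(a), the percentiles in Theorem 6 satisfy (2.1) when $\mathcal I_t$ includes $K_{t+1}$. *Q.E.D.*
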